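\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title[The sharp range for $K$-theory of nilpotent ideals]
{A vanishing line in topological Hochschild homology and the sharp range
for relative $K$-theory of nilpotent ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

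\begin{abstract}
We determine the degrees in which relative $K$-theory and relative cyclic
homology agree $p$-adically for all ideals $I$ with $I^m=0$. They are the
degrees $i<\fl{p/m}+\ce{p/m}$, whereas a theorem of Brun gave
$i<p/(m-1)-2$. The isomorphism exists before completion and refines the
rational isomorphism of Goodwillie. In every other degree the comparison
fails, and we bound the failure by an integer depending only on $m$ and $i$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which primes have to be inverted in Goodwillie's theorem
\cite{Goodwillie} that the relative $K$-theory of a nilpotent ideal is
rationally a shift of its relative cyclic homology. By work of McCarthy
\cite{McCarthy} and of Dundas, Goodwillie and McCarthy \cite{DGM}, this is a
question about topological cyclic homology. Brun \cite{Brun} approached it by
filtering topological Hochschild homology by the powers of the ideal. We use
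the same filtration, and we find the best possible estimate for its
connectivity.

Let $m\ge2$. By an \emph{$m$-pair} $(R,I)$ we mean a simplicial ring $R$, not
necessarily commutative, with a two-sided simplicial ideal $I$ such that
$I^m=0$. We write $K(R,I)$ and $HC(R,I)$ for the homotopy fibres of
$K(R)\to K(R/I)$ and $HC(R)\to HC(R/I)$. Cyclic homology is always derived over
$\Z$, so it is the classical theory for rings that are flat over $\Z$.
For $R$ and $R/I$ flat, Brun \cite[theorem 6.1]{Brun} constructs a map
\[
\pi_iK(R,I)^\wedge_p\longrightarrow\pi_{i-1}HC(R,I)^\wedge_p
\]
which is bijective for $i<p/(m-1)-2$ and surjective for $i<p/(m-1)-1$.
To state our result we put, for $i\ge1$,
\[
w(m,i)=\begin{cases} jm-1&\text{if $i=2j-1$,}\\ jm&\text{if $i=2j$.}\end{cases}
\]

\begin{thm}\label{range}
Let $(R,I)$ be an $m$-pair, let $i\ge1$ and let $w=w(m,i)$. There is a natural
isomorphism
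\[
K_i(R,I)\otimes\Z[1/w!]\cong HC_{i-1}(R,I)\otimes\Z[1/w!]
\]
whose rationalization is Goodwillie's isomorphism. For a prime $p$ there is a
natural isomorphism
\[
\pi_iK(R,I)^\wedge_p\cong\pi_{i-1}HC(R,I)^\wedge_p
\]
whenever $p>w$, that is, whenever $i<\fl{p/m}+\ce{p/m}$.
\end{thm}

For square-zero ideals the range grows from $i\le p-3$ to $i\le p-1$. For
$m\ge3$ its slope as a function of $p$ grows from $1/(m-1)$ to $2/m$. For
instance, if $m=10$ and $p=101$, then $i\le9$ is replaced by $i\le20$.
No further degree can be added, either for the isomorphism or for the
surjection, even if one only considers discrete flat rings.

\begin{thm}\label{sharp}
For every prime $p$ and every $m\ge2$ there is an $m$-pair $(R,I)$, with $R$ and
$R/I$ discrete and flat over $\Z$, having the following properties. All the
groups $K_i(R,I)$ and $HC_{i-1}(R,I)$ are finite $p$-groups, and for every
$i\ge\fl{p/m}+\ce{p/m}$ the group $HC_{i-1}(R,I)$ is not isomorphic to a
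quotient of $K_i(R,I)$.
\end{thm}

Thus the primes that have to be inverted in degree $i$ are exactly those
dividing $w!$. At these primes the two theories still agree up to a bounded
error. Theorem \ref{range} is deduced from theorem \ref{main}, which gives
natural homomorphisms
\[
K_i(R,I)\longrightarrow\pi_iHC^-_{\le w}(R,I)\longleftarrow HC_{i-1}(R,I)
\]
whose kernels and cokernels are killed by $(w!)^{10}$. The middle term is a
truncation of negative cyclic homology. We do not determine the smallest integer
that can replace $(w!)^{10}$ in theorem \ref{main}, but we show that it is
divisible by $\fl{i/2}!$. For fixed $m$ its logarithm therefore has order of
growth $i\log i$.

To our knowledge Brun's range has remained the best one for general nilpotent
ideals. It is, for example, the range used by Hu \cite{Hu} for smooth schemes
over truncated Witt vectors. More is known for special ideals. Angeltveit
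\cite{Angeltveit} refined Brun's method to compute the $K$-groups of truncated
Witt vectors through degree $2p-2$. Antieau, Krause and Nikolaus \cite{AKN}
treat all degrees for the rings $\cO_K/\pi^m$, and the cutoff $jm-1$ appears in
their work for these rings. Beilinson \cite{Beilinson} proved a comparison up to
isogeny for ideals defining the $p$-adic topology. Antieau, Mathew, Morrow and
Nikolaus \cite[corollary B]{AMMN} obtained an isomorphism for $i\le 2p-5$ for
the ideal $(p)$ in a $p$-henselian, $p$-torsion free commutative ring. Theorem
\ref{sharp} shows that no such range holds for all square-zero ideals when
$p\ge5$.

The main new ingredient is proposition \ref{line}, which says that the $k$'th
step of the $I$-adic filtration of $\THH(R)$ is
$(\fl{k/m}+\ce{k/m}-1)$-connective. Brun's estimate comes from counting tensor
factors. We also use that the associated graded ring is generated in weight one,
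which allows us to pass two syzygies while the weight grows by at most $m$. For
algebras over a field this two-step pattern is familiar from resolutions of
Gruenberg type \cite{Gruenberg} and from Berger's generalized Koszul algebras
\cite{Berger}. The identification of the filtration quotients of $TC$ with
homotopy orbits is due to Brun in the $p$-complete case, and the device of
tensoring a cyclotomic spectrum with $\Z$ is taken from \cite{AMMN}. The
counterexamples rest on the computations of Hesselholt and Madsen \cite{HM}.

The sections are arranged as follows. Section \ref{graded} treats the Hochschild
construction on a graded ring, and section \ref{filtered} applies the results to
the $I$-adic filtration. In section \ref{cyclotomic} we pass to topological
cyclic homology. Theorem \ref{range} is proved in section \ref{relative}.
Section \ref{examples} contains the computations behind theorem \ref{sharp} and
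the lower bound $\fl{i/2}!$.

We end with our conventions. We work in the $\infty$-category of spectra, and
regard simplicial abelian groups as connective $\Z$-modules. From now on tensor
products and colimits are derived, and $\otimes$ without a subscript is taken
over the sphere spectrum $\Sph$. A spectrum is \emph{$n$-connective} if its
homotopy groups vanish in degrees less than $n$. The circle group is $\T$, and
cyclotomic spectra are those of Nikolaus and Scholze \cite{NS}. We have
$\HH(R)=\THH(R)\otimes_{\THH(\Z)}\Z$ and $HC(R)=\HH(R)_{h\T}$.

\section{The graded Hochschild construction}\label{graded}

In this section $B=B_0\oplus\dots\oplus B_{m-1}$ is a graded simplicial ring
satisfying $B_n=B_{n-1}B_1$ for $n\ge1$. We call the grading the \emph{weight}
and indicate it by subscripts. We put $A=B_0$ and $B_+=\bigoplus_{n\ge1}B_n$.
No flatness over $A$ or over $\Z$ is assumed.

\subsection{Connectivity}
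Recall that over a connective ring the tensor product of an $n$-connective
module and a connective module is $n$-connective. Consider the graded
$A$-bimodule $T=A\otimes_BA$ and the function
\[
t(k)=\ce{k/m}+\ce{(k-1)/m},\qquad k\in\Z.
\]
It is nondecreasing, with $t(0)=0$, $t(1)=1$ and $t(k-m)=t(k)-2$.

\begin{lem}\label{tor}
For every $k$ the spectrum $T_k$ is $t(k)$-connective.
\end{lem}

\begin{proof}
The module $T$ is connective and vanishes in negative weights, which settles the
case $k\le0$. Since $A\otimes_BB$ is concentrated in weight zero, the sequence
$B_+\to B\to A$ gives
\[
T_k\simeq\Sigma(A\otimes_BB_+)_k\qquad\text{for $k\ge1$.}
\]
This settles the case $k=1$, and we continue by induction.

Let $L$ be the degreewise free abelian group on the simplicial set $B_1$, placed
in weight one. By the hypothesis on $B$, multiplication is a surjection
$B\otimes_\Z L\to B_+$ of graded simplicial left $B$-modules. Its kernel $M$ is
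a simplicial module, hence connective, and it is concentrated in weights
$1,\dots,m$. As $A\otimes_B(B\otimes_\Z L)=A\otimes_\Z L$ is concentrated in
weight one, we get
\[
T_k\simeq\Sigma^2(A\otimes_BM)_k\qquad\text{for $k\ge2$.}
\]
The submodules $\bigoplus_{r\ge n}M_r$ form a finite filtration of $M$. The
quotients are $M_1,\dots,M_m$, and $B$ acts on them through $A$. Hence
$(A\otimes_BM)_k$ has a finite filtration with quotients
\[
(A\otimes_BM_n)_k\simeq T_{k-n}\otimes_AM_n,\qquad 1\le n\le m.
\]
By induction these are $t(k-n)$-connective, and $t(k-n)\ge t(k-m)=t(k)-2$.
\end{proof}

For $k\ge1$ we define
\[
c(k)=t(k-m+1)=\fl{k/m}+\ce{k/m}-1.
\]
Explicitly, $c(jm)=2j-1$, and $c(k)=2j$ when $jm<k<(j+1)m$. It follows that for
$i,k\ge1$
\begin{equation}\label{cw}
c(k)\ge i\quad\text{if and only if}\quad k>w(m,i).
\end{equation}

\begin{prop}\label{gradedline}
For $k\ge1$ the weight $k$ summand $\THH(B)_k$ is $c(k)$-connective.
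\end{prop}

\begin{proof}
Write $B^e=B\otimes B^{\mathrm{op}}$, so that $\THH(B)=B\otimes_{B^e}B$ as a
graded spectrum. Filter the second copy of $B$ by the ideals
$\bigoplus_{r\ge n}B_r$. The quotients are the $A$-bimodules $B_n$ for
$0\le n\le m-1$, and
\[
B\otimes_{B^e}B_n\simeq(B\otimes_{B^e}A^e)\otimes_{A^e}B_n
\simeq T\otimes_{A^e}B_n.
\]
In weight $k$ this is $T_{k-n}\otimes_{A^e}B_n$, which is
$t(k-m+1)$-connective by lemma~\ref{tor}.
\end{proof}

\subsection{The circle action}
The next lemma is an instance of the usual homotopy trick for graded rings.

\begin{lem}\label{retract}
For $k\ge1$ the spectrum $\THH(B)_k$ is a retract of
$\THH(B)\otimes(\T/C_k)_+$, as a module over $\THH(\Z)$ in spectra with
$\T$-action.
\end{lem}

\begin{proof}
Grade the polynomial ring $B[z]$ by the degree in $z$ alone. The weight $k$ part
of the cyclic bar construction of the monoid $\{1,z,z^2,\dots\}$ is equivalent
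to $\T/C_k$ (see \cite{HM}), so
\[
\THH(B[z])_k\simeq\THH(B)\otimes(\T/C_k)_+.
\]
Sending $b\in B_n$ to $bz^n$ defines a map of graded rings $B\to B[z]$, and
$z\mapsto1$ defines an ungraded left inverse. Therefore the composite
\[
\THH(B)_k\to\THH(B[z])_k\to\THH(B[z])\to\THH(B)\to\THH(B)_k
\]
is the identity.
\end{proof}

\section{The $I$-adic filtration of topological Hochschild homology}
\label{filtered}

Let $(R,I)$ be an $m$-pair. The powers of $I$, with $I^0=R$, make $R$ a filtered
ring. As in \cite[section 3]{Brun} we obtain a filtration of $X=\THH(R)$, in
which $F^kX$ is the realization of the cyclic spectrum
\[
[q]\mapsto\operatorname*{colim}_{a_0+\dots+a_q\ge k}
I^{a_0}\otimes\dots\otimes I^{a_q}.
\]
Our $F^k$ corresponds to Brun's index $-k$. Passage to the associated graded is
symmetric monoidal and preserves colimits, so
\[
\gr^kX=F^kX/F^{k+1}X\simeq\THH(B)_k,\qquad B=\bigoplus_{n\ge0}I^n/I^{n+1}.
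\]
The ring $B$ satisfies the hypotheses of section \ref{graded}. We have
$F^0X=\THH(R)$ and $\gr^0X=\THH(R/I)$, so $F^1X$ is the relative term. We filter
$Y=\HH(R)$ by $F^kY=F^kX\otimes_{\THH(\Z)}\Z$. Then $HC(R,I)=(F^1Y)_{h\T}$.

\begin{prop}\label{line}
For $k\ge1$ the spectra $F^kX$ and $F^kY$ are $c(k)$-connective.
\end{prop}

\begin{proof}
We start from the argument of \cite[lemma 6.5]{Brun}. If
$a_0+\dots+a_q>(q+1)(m-1)$, then one of the ideals $I^{a_s}$ is zero. Hence for
$n>r(m-1)$ the cyclic spectrum defining $F^nX$ vanishes in simplicial degrees
less than $r$, and $F^nX$ is $r$-connective. We can therefore choose $n\ge k$
such that $F^nX$ is $c(k)$-connective. By proposition \ref{gradedline} the
quotients $\gr^lX$ with $k\le l<n$ are $c(k)$-connective as well. This proves
the claim for $F^kX$, and the claim for $F^kY$ follows by base change.
\end{proof}

For a spectrum $Z$ with $\T$-action there is the norm cofibration sequence
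\begin{equation}\label{norm}
\Sigma Z_{h\T}\longrightarrow Z^{h\T}\xrightarrow{\ \can\ }Z^{t\T},
\end{equation}
see \cite[corollary I.4.3]{NS}. We need two facts about its last term.

\begin{lem}\label{tate}
Let $k\ge1$.
\begin{enumerate}
\item If $E$ is a connective spectrum with trivial action, then
$(\gr^kX\otimes E)^{t\T}$ is profinitely complete.
\item The homotopy groups of $(\gr^kX\otimes\Z)^{t\T}$ and of $(\gr^kY)^{t\T}$
are killed by $k$.
\end{enumerate}
\end{lem}

\begin{proof}
For every $Z$ there is an equivalence
$(Z\otimes(\T/C_k)_+)^{t\T}\simeq\Sigma Z^{tC_k}$, see
\cite[proposition 3]{HN}. By lemma \ref{retract}, the three spectra in the
statement are retracts of $\Sigma Z^{tC_k}$ for $Z=\THH(B)\otimes E$,
$Z=\THH(B)\otimes\Z$ and $Z=\HH(B)$ respectively. In the last two cases
$Z^{tC_k}$ is a module over $\Z^{tC_k}$, and $\pi_0\Z^{tC_k}=\Z/k$. This proves
(2). In the first case $Z^{tC_k}$ is the limit of the spectra
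$(\tau_{\le n}Z)^{tC_k}$ by \cite[lemma I.2.6]{NS}. Each of these is a finite
extension of $\Z^{tC_k}$-modules, and so is killed by a power of $k$. The limit
is therefore profinitely complete.
\end{proof}

\section{Cyclotomic structure and topological cyclic homology}
\label{cyclotomic}

A cyclotomic spectrum is a spectrum $Z$ with $\T$-action and with an equivariant
map $\varphi_p\colon Z\to Z^{tC_p}$ for each prime $p$. If $Z$ is connective,
its integral topological cyclic homology sits in a fibre sequence
\begin{equation}\label{TC}
TC(Z)\longrightarrow Z^{h\T}\xrightarrow{\ \varphi-\can\ }(Z^{t\T})^\wedge
\simeq\prod_p(Z^{tC_p})^{h\T},
\end{equation}
where $(-)^\wedge$ is profinite completion and $\varphi$ has components
$\varphi_p^{h\T}$ \cite[corollary 1.5]{NS}. For a spectrum $E$ we write
$Z\otimes E$ for the tensor product of $Z$ with the trivial cyclotomic spectrum
on $E$. Its Frobenius maps factor through the maps
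$\varphi_p\otimes\mathrm{id}_E$.

On topological Hochschild homology of a filtered ring the Frobenius refines to
equivariant maps
\[
\varphi_p\colon F^kX\longrightarrow(F^{pk}X)^{tC_p},
\]
natural in $k$ and in the filtered ring \cite[section 3 and appendix A]{AMMN}.
This is the counterpart of the structure found in \cite[section 4]{Brun}.
Composing with $F^{pk}X\to F^kX$ makes the $F^kX$ a tower of cyclotomic spectra.
Naturality for the map $(R,I)\to(R/I,0)$ identifies $TC(F^1X)$ with the fibre of
$TC(R)\to TC(R/I)$.

The following is an integral form of a case of \cite[lemma 5.3]{Brun}.

\begin{lem}\label{quotients}
For $k\ge1$ and every connective spectrum $E$ there is an equivalence
\[
TC(\gr^kX\otimes E)\simeq\Sigma(\gr^kX\otimes E)_{h\T}.
\]
\end{lem}

\begin{proof}
The Frobenius $\varphi_p$ of $\gr^kX$ factors through the map of Tate spectra
induced by $F^{pk}X/F^{pk+p}X\to F^kX/F^{k+1}X$. Since $pk\ge k+1$, the latter
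map factors through $F^{k+1}X/F^{k+1}X=0$. So all the Frobenius maps of
$Z=\gr^kX\otimes E$ are equivariantly null. By \eqref{TC} and lemma
\ref{tate}(1), $TC(Z)$ is the fibre of $\can\colon Z^{h\T}\to Z^{t\T}$. Now use
\eqref{norm}.
\end{proof}

\begin{prop}\label{TCline}
For $k\ge1$ the spectrum $TC(F^kX)$ is $(c(k)+1)$-connective.
\end{prop}

\begin{proof}
The connectivity of $F^nX$ tends to infinity with $n$. Hence the towers $F^nX$
and $(F^nX)_{h\T}$ have limit zero. Homotopy fixed points and profinite
completion commute with limits, so \eqref{norm} and \eqref{TC} give
$\lim_nTC(F^nX)=0$. Consequently
\[
TC(F^kX)\simeq\lim_nTC(F^kX/F^nX).
\]
By lemma \ref{quotients} and proposition \ref{gradedline}, the terms of this
tower and the fibres of its maps are $(c(k)+1)$-connective. In particular the
maps are surjective on $\pi_{c(k)+1}$, and the Milnor sequence shows that the
limit is $(c(k)+1)$-connective.
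\end{proof}

\section{Relative $K$-theory and relative cyclic homology}\label{relative}

In this section we fix an $m$-pair $(R,I)$ and $i\ge1$, and we put $w=w(m,i)$.
Note that $w\ge i$. We define
\[
\bar X=F^1X/F^{w+1}X,\qquad \bar Y=F^1Y/F^{w+1}Y,\qquad
HC^-_{\le w}(R,I)=\bar Y^{h\T}.
\]
The cyclotomic trace and the norm give natural maps
\begin{gather*}
\ch\colon K(R,I)\to TC(F^1X)\to(F^1X)^{h\T}\to(F^1Y)^{h\T}\to\bar Y^{h\T},\\
N\colon\Sigma HC(R,I)=\Sigma(F^1Y)_{h\T}\to(F^1Y)^{h\T}\to\bar Y^{h\T}.
\end{gather*}

\begin{thm}\label{main}
Consider the maps
\[
K(R,I)\xrightarrow{\ \ch\ }HC^-_{\le w}(R,I)\xleftarrow{\ N\ }\Sigma HC(R,I).
\]
In degrees at most $i$, the homotopy groups of the fibre of $N$ are killed by
$w!$, and those of the fibre of $\ch$ are killed by $(w!)^{10}$.
\end{thm}

Besides the preceding sections, the proof needs three results from the
literature. The first is \cite[theorem 7.0.0.2]{DGM}. The comparison of the
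definition of $TC$ used there with \eqref{TC} is made in \cite[chapter II]{NS}.

\begin{thm}[Dundas, Goodwillie and McCarthy]\label{dgm}
If a map of connective ring spectra is surjective on $\pi_0$ with nilpotent
kernel, then the cyclotomic trace is an equivalence from its relative $K$-theory
to its relative integral topological cyclic homology.
\end{thm}

The other two are a theorem of Mathew and B\"okstedt's computation of
$\THH(\Z)$. They enter through the next two lemmas.

\begin{lem}\label{sphere}
Multiplication by $(i!)^3$ is null on the Postnikov section
$\tau_{[1,i-1]}\Sph$.
\end{lem}

\begin{proof}
This spectrum is the sum of its $p$-primary parts. By the main theorem of
\cite{Mathew}, the $p$-primary part is annihilated by $p^b$, where
\[
b=\ce{(i-1)/2}+3\quad\text{if $p=2$},\qquad
b=\ce{(i+2)/(2p-2)}+1\quad\text{if $p$ is odd.}
\]
Put $a=\fl{i/p}$, so that $p^{3a}$ divides $(i!)^3$. For odd $p$ the $p$-primary
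part vanishes unless $i-1\ge2p-3$. In that case $a\ge1$ and
$i+2\le(a+1)p+1\le(a+1)(2p-2)$, so $b\le a+2\le3a$. For $p=2$ and $i\ge4$ we
have $b=a+3\le3a$. For $i=2,3$ the spectrum is annihilated by $4$, because
$\pi_1\Sph\cong\pi_2\Sph\cong\Z/2$, and for $i=1$ it is zero.
\end{proof}

Let us call a spectrum \emph{$e$-small} if its homotopy groups in degrees at
most $i$ are killed by $e$. An extension of an $e$-small spectrum by an
$e'$-small spectrum is $ee'$-small. This applies in particular to the fibre of a
composite of two maps, which is an extension of their fibres.

\begin{lem}\label{linear}
Let $D$ be the fibre of $\bar X\to\bar Y$. Then $\Sigma D_{h\T}$ is
$\fl{i/2}!$-small.
\end{lem}

\begin{proof}
By B\"okstedt's theorem (see \cite{LM}) we have $\pi_{2j-1}\THH(\Z)=\Z/j$ and
$\pi_{2j}\THH(\Z)=0$ for $j\ge1$. Filter
$D=\bar X\otimes_{\THH(\Z)}\tau_{\ge1}\THH(\Z)$ by the Whitehead tower of
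$\THH(\Z)$. On the layers of that tower $\THH(\Z)$ acts through $\Z$, and $\T$
acts trivially because it is connected. So $D$ is an iterated equivariant
extension of the $i$-connective spectrum
$\bar X\otimes_{\THH(\Z)}\tau_{\ge i}\THH(\Z)$ and the spectra
$\Sigma^{2j-1}\bar Y\otimes_\Z\Z/j$ with $1\le j\le\fl{i/2}$. The functor
$\Sigma(-)_{h\T}$ takes the former to an $(i+1)$-connective spectrum and the
latter to $\Z/j$-modules.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By \eqref{cw} we have $c(w+1)\ge i$. By lemma \ref{tate} for $k=1,\dots,w$, all
homotopy groups of $\bar Y^{t\T}$ and of $(\bar X\otimes\Z)^{t\T}$ are killed by
$w!$, and $(\bar X\otimes\Z)^{t\T}$ is profinitely complete.

The map $N$ factors as
$\Sigma(F^1Y)_{h\T}\to\Sigma\bar Y_{h\T}\to\bar Y^{h\T}$. The first map has
fibre $\Sigma(F^{w+1}Y)_{h\T}$, which is $(i+1)$-connective by proposition
\ref{line}. The second has fibre $\Sigma^{-1}\bar Y^{t\T}$. So the fibre of $N$
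is $w!$-small.

Since $\bar Y$ is a $\Z$-module with $\T$-action, the map $\bar X\to\bar Y$
extends to an equivariant map $\bar X\otimes\Z\to\bar Y$. Using theorem
\ref{dgm} we can thus identify $\ch$ with the composite
\[
TC(F^1X)\xrightarrow{f_1}TC(\bar X)\xrightarrow{f_2}TC(\bar X\otimes\Z)
\xrightarrow{f_3}(\bar X\otimes\Z)^{h\T}\xrightarrow{f_4}\bar Y^{h\T}.
\]
We examine the four fibres in turn.

The fibre of $f_1$ is $TC(F^{w+1}X)$. It is $(i+1)$-connective by proposition
\ref{TCline}, hence $1$-small.

The fibre of $f_2$ is the value of the exact functor
$E\mapsto TC(\bar X\otimes E)$ on $\tau_{\ge1}\Sph$. By lemma \ref{quotients}
its value on $\tau_{\ge i}\Sph$ is $(i+1)$-connective, and by lemma \ref{sphere}
its value on $\tau_{[1,i-1]}\Sph$ is annihilated by $(i!)^3$. So the fibre of
$f_2$ is $(i!)^3$-small.

The fibre of $f_3$ is $\Sigma^{-1}(\bar X\otimes\Z)^{t\T}$ by \eqref{TC}, and
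this is $w!$-small.

The fibre of $f_4$ is $P^{h\T}$, where $P$ is the fibre of
$\bar X\otimes\Z\to\bar Y$. It is an extension of $P^{t\T}$ by
$\Sigma P_{h\T}$. By the first paragraph $P^{t\T}$ is $(w!)^2$-small. The
factorization $\bar X\to\bar X\otimes\Z\to\bar Y$ gives a cofibration sequence
$\bar X\otimes\tau_{\ge1}\Sph\to D\to P$, and hence a cofibration sequence
\[
\Sigma D_{h\T}\longrightarrow\Sigma P_{h\T}\longrightarrow
\Sigma^2\bar X_{h\T}\otimes\tau_{\ge1}\Sph.
\]
The left term is $\fl{i/2}!$-small by lemma \ref{linear}. The right term is
$(i!)^3$-small by lemma \ref{sphere}, since $\bar X_{h\T}$ is connective.

Altogether the fibre of $\ch$ is $e$-small for $e=(w!)^3(i!)^6\fl{i/2}!$. This
number divides $(w!)^{10}$ because $i\le w$.
\end{proof}

\begin{proof}[Proof of theorem \ref{range}]
By theorem \ref{main}, both $\ch$ and $N$ induce isomorphisms on homotopy groups
in degrees at most $i$ after inverting $w!$. The first isomorphism of the theorem
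is $N^{-1}\circ\ch$. If $p>w$, the natural exact sequence
\[
0\to\operatorname{Ext}(\Z/p^\infty,\pi_iZ)\to\pi_i(Z^\wedge_p)\to
\operatorname{Hom}(\Z/p^\infty,\pi_{i-1}Z)\to0
\]
shows that $\ch$ and $N$ also induce isomorphisms on $\pi_i$ of the $p$-adic
completions. By \eqref{cw} the condition $p>w$ is equivalent to
$i<\fl{p/m}+\ce{p/m}$.

For a $\Q$-algebra, Goodwillie's isomorphism is obtained from the two
equivalences $K(R,I)\to HC^-(R,I)\leftarrow\Sigma HC(R,I)$ given by the
Goodwillie--Jones trace and the norm. The cyclotomic trace refines the
Goodwillie--Jones trace, so $\ch$ and $N$ are the composites of these
equivalences with the map $HC^-(R,I)=(F^1Y)^{h\T}\to\bar Y^{h\T}$. Thus
$N^{-1}\circ\ch$ is Goodwillie's isomorphism in this case. The general case
follows by naturality for $R\to R\otimes_\Z\Q$.
\end{proof}

\section{Computations for truncated polynomial algebras}\label{examples}

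In this section we prove theorem \ref{sharp}. We first compare the two theories
for $\F_p[x]/x^m$, and then replace $\F_p$ by a flat ring. We use theorems A and
B of Hesselholt and Madsen \cite{HM}. The first says that for $j\ge1$
\begin{equation}\label{HMA}
\begin{aligned}
K_{2j-1}(\F_p[x]/x^m,(x))&\cong\W_{jm}(\F_p)/V_m\W_j(\F_p),\\
K_{2j}(\F_p[x]/x^m,(x))&=0,
\end{aligned}
\end{equation}
where $\W_n$ denotes big Witt vectors of length $n$. The odd group has order
$p^{j(m-1)}$. To state the second, recall that for every ring $A$
\begin{equation}\label{split}
\THH(A[x]/x^m)\simeq\bigoplus_{k\ge0}\THH(A)\otimes U_k,
\end{equation}
where $U_k$ is the weight $k$ part of the cyclic bar construction of the pointed
monoid $\{0,1,x,\dots,x^{m-1}\}$. For $k\ge1$ let $d_k=\fl{(k-1)/m}$, and let
$\lambda_k$ be the representation
$\mathbb C(1)\oplus\dots\oplus\mathbb C(d_k)$ of $\T$. Theorem B says that
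$U_k\simeq S^{\lambda_k}\wedge(\T/C_k)_+$ if $m\nmid k$, and that $U_k$ is the
cofibre of the projection
$S^{\lambda_k}\wedge(\T/C_{k/m})_+\to S^{\lambda_k}\wedge(\T/C_k)_+$ if
$m\mid k$.

\begin{prop}\label{Fp}
Let $R=\F_p[x]/x^m$ and $I=(x)$. The groups $HC_*(R,I)$ are finite $p$-groups.
If $p\le w(m,i)$, then $HC_{i-1}(R,I)$ is not isomorphic to a quotient of
$K_i(R,I)$.
\end{prop}

\begin{proof}
Let $H=\HH(\F_p)$. Its homotopy groups are $\F_p$ in each even nonnegative
degree and zero otherwise \cite[section 7]{Brun}. Since $H$ is a $\Z$-module with
$\T$-action, $H\otimes S^{\lambda_k}\simeq\Sigma^{2d_k}H$ equivariantly.
Therefore $HC(R,I)=\bigoplus_{k\ge1}E_k$, where
\[
E_k=\begin{cases}\Sigma^{2d_k}H_{hC_k}&\text{if $m\nmid k$,}\\
\Sigma^{2d_k}\operatorname{cofib}(H_{hC_{k/m}}\to H_{hC_k})&\text{if $m\mid k$.}
\end{cases}
\]
The sequence $(\T/C_k)_+\to S^0\to S^{\mathbb C(k)}$ gives the Gysin sequence
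\[
H_{hC_k}\longrightarrow H_{h\T}\xrightarrow{\ kS\ }\Sigma^2H_{h\T},
\]
where $S$ is Connes' periodicity operator. The spectrum $H_{h\T}$ has no odd
homotopy. Put $G_n=\pi_{2n}H_{h\T}$. The case $k=1$ shows that for $n\ge0$ the
map $S\colon G_n\to G_{n-1}$ is onto with kernel of order $p$, so that $G_n$ has
order $p^{n+1}$. For general $k$ and $n\ge0$ we obtain
\begin{equation}\label{orders}
|\pi_{2n}H_{hC_k}|=p\cdot|G_{n-1}/kG_{n-1}|,\qquad
\pi_{2n+1}H_{hC_k}\cong G_n/kG_n.
\end{equation}
Only finitely many $E_k$ contribute in each degree, so the first assertion
follows. For the second we distinguish three cases.

\emph{Suppose that $i=2j$ and $p\le jm$.} Then $n=j-1-d_p$ is nonnegative, and
$\pi_{2n+1}H_{hC_p}\ne0$ by \eqref{orders}. This group is $\pi_{2j-1}E_p$ if
$m\ne p$. If $m=p$ it injects into $\pi_{2j-1}E_p$, because $\pi_{2n+1}H=0$.
Thus $HC_{2j-1}(R,I)\ne0$, while $K_{2j}(R,I)=0$.

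In the other two cases $i=2j-1$ and $p<jm$. There are $j(m-1)$ weights $k$ with
$1\le k<jm$ and $m\nmid k$. Each of them has $d_k\le j-1$, and so
$|\pi_{2j-2}E_k|\ge p$ by \eqref{orders}. Hence
\begin{equation}\label{ineq}
|HC_{2j-2}(R,I)|\ge p^{j(m-1)}=|K_{2j-1}(R,I)|,
\end{equation}
and it suffices to show that the two groups are not isomorphic.

\emph{Suppose that $i=2j-1$ and $p\le(j-1)m$.} Then $n=j-1-d_p\ge1$, and
$|\pi_{2n}H_{hC_p}|\ge p^2$. If $m\ne p$, the weight $p$ contributes more than
was counted in \eqref{ineq}. If $m=p$, this weight was not counted, and
$\pi_{2j-2}E_p$ contains the nonzero cokernel of
$\pi_{2n}H\to\pi_{2n}H_{hC_p}$. Either way \eqref{ineq} is strict.

\emph{Suppose that $i=2j-1$ and $(j-1)m<p<jm$.} If $k\le(j-1)m$, then $k$ is
prime to $p$, the map $H\to H_{hC_k}$ is an equivalence, and $E_k$ is either
$\Sigma^{2d_k}H$ or zero. If $k>(j-1)m$, then $d_k\ge j-1$, and $\pi_{2j-2}E_k$
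is a quotient of $\pi_0H=\F_p$. So $HC_{2j-2}(R,I)$ is killed by $p$. On the
other hand, $m$ divides neither $1$ nor $p$. The restriction
$\W_{jm}(\F_p)\to\W_{\{1,p\}}(\F_p)=\Z/p^2$ is therefore a surjection that
vanishes on the image of $V_m$. By \eqref{HMA}, $K_{2j-1}(R,I)$ is not killed
by $p$.
\end{proof}

\begin{lem}\label{flat}
There are a discrete ring $\Lambda$, flat over $\Z$, and a homomorphism
$\Lambda\to\F_p$ that induces an equivalence on $\THH$.
\end{lem}

\begin{proof}
Let $u_n=p^{1/2^n}$ and $V=\Z[u_1,u_2,\dots]\subset\mathbb R$. The quotient of
$V$ by the ideal generated by the $u_n$ is $\F_p$. Let $\Gamma$ be the ring of
$\mathbb N\times\mathbb N$ integer matrices with finitely many nonzero entries
in each row and each column. Define $\Lambda$ by the pullback square
\[
\begin{matrix}\Lambda&\longrightarrow&\F_p\\ \downarrow&&\downarrow\\
\Gamma\otimes_\Z V&\longrightarrow&\Gamma\otimes_\Z\F_p.\end{matrix}
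\]
The lower map is surjective, so this is also a homotopy pullback. The ring
$\Lambda$ is a subring of $\Gamma\otimes_\Z V$, and hence is torsion free.

The horizontal maps have the common kernel
$J=\bigcup_nu_n(\Gamma\otimes_\Z V)$. From $u_n=u_{n+1}^2$ we get
$u_n(\Gamma\otimes_\Z V)\subset u_{n+1}J$. It follows that $J=J^2$, and that $J$
is the increasing union of the ideals $u_n\Lambda$. These are free
$\Lambda$-modules, because $u_n$ is a central non-zero-divisor. So $J$ is flat
over $\Lambda$, and $\F_p\otimes_\Lambda J\simeq J/J^2=0$. In other words, the
multiplication $\F_p\otimes_\Lambda\F_p\to\F_p$ is an equivalence. By Tamme's
excision theorem \cite{Tamme}, every localizing invariant takes a homotopy
pullback square of rings with this property to a homotopy pullback square. This
applies to $\THH$.

Finally, $\Gamma$ is an infinite sum ring in the sense of Wagoner
\cite{Wagoner}, and this structure passes to its tensor product with any ring.
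The categories of perfect modules over the two lower rings thus have exact
endofunctors $\phi$ with $\mathrm{id}\oplus\phi\simeq\phi$. By additivity $\THH$
vanishes on both rings, and the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{sharp}]
Take $R=\Lambda[x]/x^m$ and $I=(x)$. By lemma \ref{flat} and \eqref{split}, the
map $(R,I)\to(\F_p[x]/x^m,(x))$ induces an equivalence on relative $\THH$. It
therefore induces equivalences on relative $HC$ and $TC$, and by theorem
\ref{dgm} on relative $K$-theory. By \eqref{cw} the inequality
$i\ge\fl{p/m}+\ce{p/m}$ means that $p\le w(m,i)$. The theorem now follows from
\eqref{HMA} and proposition \ref{Fp}.
\end{proof}

It remains to show that the bound in theorem \ref{main} must grow factorially.

\begin{prop}
Fix $m$ and $i$. Suppose that for every $m$-pair the integer $e$ kills the
homotopy groups of the fibre of $\ch$ in degrees at most $i$. Then $\fl{i/2}!$
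divides $e$.
\end{prop}

\begin{proof}
Let $n=\fl{i/2}$, let $p$ be a prime, and let $\cO$ be the ring of integers of
$\mathbb C_p$. By \cite[theorem 6.1]{BMS}, $\pi_*\THH(\cO)^\wedge_p$ is a
polynomial algebra over $\cO$ on a class of degree two. The $p$-completed
cotangent complex of $\cO$ over $\Z$ is $\Sigma\cO$ \cite[section 4]{BMS}, so
$\pi_*\HH(\cO)^\wedge_p$ is a divided power algebra over $\cO$ on a class of
degree two. Hence the cokernel of
$\pi_{2n}\THH(\cO)^\wedge_p\to\pi_{2n}\HH(\cO)^\wedge_p$ surjects onto
$\cO/n!$.

Take $R=\cO[x]/x^m$ and $I=(x)$. The grading splits the $I$-adic filtration, and
$U_1\simeq\T_+$. So $\bar Y^{h\T}$ has the direct summand
$(\gr^1Y)^{h\T}\simeq\Sigma\HH(\cO)$, and the corresponding component of $\ch$
factors through $(\gr^1X)^{h\T}\simeq\Sigma\THH(\cO)$. It follows that the
cokernel of $\pi_{2n+1}(\ch^\wedge_p)$ surjects onto $\cO/n!$. This cokernel
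embeds in $\pi_{2n}$ of the $p$-completed fibre of $\ch$, which is killed by $e$
because $2n\le i$. Thus $n!$ divides $e$ in $\cO$, and hence in $\Z_{(p)}$. This
holds for every prime $p$.
\end{proof}

\end{document}
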